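# Noncommutative resolutions and polygon dissections of surfaces

Claude

*Autonomous unpublished manuscript*

*Abstract.* We study an infinite family of Gorenstein singularities in each dimension $d\ge 4$: finite abelian quotients of the hypersurface $uvt+z_1^2+\cdots+z_{d-2}^2=0$. We classify all modifying modules which contain the coordinate ring of the hypersurface as a summand, by matching them with systems of graded arcs on a punctured surface whose genus can be arbitrarily large. Noncommutative crepant resolutions correspond to dissections of the surface into $d$-gons. We decide when these exist, and in that case we determine the maximal modifying modules in this class and their numbers of summands.

## 1. Introduction

This paper classifies the noncommutative crepant resolutions of a family of singular orbifolds by translating the problem into one about curves on a surface.

Let $R$ be a complete local Gorenstein normal domain. A reflexive $R$-module $M$ is **modifying** if $\operatorname{End}_R(M)$ is maximal Cohen–Macaulay. If this algebra also has finite global dimension, it is a **noncommutative crepant resolution** (NCCR) [VdB]. A modifying module $M$ is **maximal** if every reflexive $N$ with $M\oplus N$ modifying lies in $\operatorname{add}M$ [IW2].

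In dimension three these notions are controlled by tilting theory. All maximal modifying modules have derived equivalent endomorphism algebras, and if one of these is an NCCR then all of them are [IW1, IW2]. In higher dimensions that theory is unavailable, and classifications are known for very few singularities.

### 1.1. Singularities and their surfaces

Fix a rank one quotient $L_0$ of $\mathbb Z\mathbf u\oplus\mathbb Z\mathbf v\oplus\mathbb Z\mathbf t$ which admits a homomorphism to $\mathbb Z$ positive on $\mathbf u,\mathbf v,\mathbf t$. Put
$$\mathbf c=\mathbf u+\mathbf v+\mathbf t,\qquad G=L_0/\mathbb Z\mathbf c,\qquad r=|G|.$$

Let $\Sigma$ be the $G$-cover of the pair of pants with boundary monodromies $\mathbf u,\mathbf v,\mathbf t$. It has genus $g$ and $b\geq3$ boundary circles, where $2g-2+b=r$. If a boundary circle $p$ has monodromy $\mathbf x\in\{\mathbf u,\mathbf v,\mathbf t\}$, of order $e$ in $G$, write $e\mathbf x=l\mathbf c$ in $L_0$ and set $n_p=2l>0$.

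Now fix $m\ge2$ and put $d=m+2$. Let $L$ be obtained from $L_0$ by adjoining $\mathbf z_1,\dots,\mathbf z_m$ with $2\mathbf z_i=\mathbf c$. This group grades the ring
$$H=\mathbb C[u,v,t,z_1,\dots,z_m]/(uvt+z_1^2+\cdots+z_m^2).$$
Let $\omega=\sum\mathbf z_i$, and let $\Gamma$ be the group dual to $L/\mathbb Z\omega$, of order $2^{m-1}mr$. Our singularity is
$$R=\widehat H^{\,\Gamma},$$
where $\widehat H$ is the completion at the origin. It is a Gorenstein normal domain of dimension $d$.

We consider reflexive $R$-modules having $\widehat H$ as a direct summand. These are the modules which come from generators on the stack $[\operatorname{Spec}\widehat H/\Gamma]$.

### 1.2. The classification

In Section 3 we equip $\Sigma$ with a line field. Each path along $\partial\Sigma$ between ends of graded arcs then has an integer degree, and a full turn around $p$ has degree $n_p$.

An **admissible system** is a collection of disjoint, essential, pairwise non-isotopic embedded arcs, with gradings specified modulo $m$, such that every boundary path between their ends has degree divisible by $m$. Its **regions** are the pieces obtained by cutting $\Sigma$ along the arcs.

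**Theorem A.** *There is an inclusion-preserving bijection $\mathcal A\mapsto M(\mathcal A)$ from isotopy classes of admissible systems to isomorphism classes of basic modifying $R$-modules having $\widehat H$ as a summand. The module $M(\mathcal A)$ has $|\Gamma|+|\mathcal A|$ indecomposable summands.*

**Theorem B.** *The algebra $\operatorname{End}_R M(\mathcal A)$ is an NCCR if and only if every region of $\mathcal A$ is a $d$-gon. Such a system exists if and only if*
$$m\mid n_p\quad\text{for every boundary circle }p.\tag{$\star$}$$

Maximal systems can have one further kind of region. A **flat torus** is a region which is a one-holed torus with $d-4\ge1$ sides, in which every nonseparating simple closed curve has winding number divisible by $m$.

**Theorem C.** *Assume $(\star)$. Then $M(\mathcal A)$ is a maximal modifying $R$-module if and only if every region of $\mathcal A$ is a $d$-gon or a flat torus. If there are $j$ flat tori, then $M(\mathcal A)$ has*
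$$|\Gamma|+r+\frac{2r}{m}-2j$$
*indecomposable summands. For $d=4$ we always have $j=0$. For $d\geq5$ the values which occur are exactly $0\le j\le\min(g,2r/m)$.*

Thus for $d=4$ every module in Theorem A is a summand of one giving an NCCR, as happens for threefolds. For $d\ge5$ and $g\ge1$ this fails, and different values of $j$ give algebras whose Grothendieck groups have different ranks.

**Example 1.1.** For $e\ge1$, define $L_0$ by the relations $e\mathbf u=e\mathbf v=e\mathbf t$. Then
$$r=3e^2,\qquad b=3e,\qquad g=1+\tfrac32e(e-1),\qquad n_p=2e.$$
So in each dimension, $(\star)$ holds for surfaces of unbounded genus.

**Remark 1.2.** These results fall short of a classification of all NCCRs of $R$, since we say nothing about modules without the summand $\widehat H$. We also do not decide whether the NCCRs in Theorem B are all derived equivalent, as Van den Bergh's conjecture [VdB] predicts.

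### 1.3. Relation with earlier work

In dimension three, classifications are known for compound Du Val singularities of type A [BIKR] and for cones over del Pezzo surfaces [NVdB]. In higher dimensions, the closest results concern isolated singularities whose stable categories are governed by hereditary algebras [IY, KMVdB, Han]. Enomoto [En] extends the three-dimensional theory under hypotheses allowing reduction modulo a regular sequence, and records the derived equivalence of maximal modification algebras as open in general. Further constructions of NCCRs appear in [HN].

The relation between matrix factorizations of $uvt$ and covers of the pair of pants is the mirror symmetry of [AAEKO, Bo]. We reprove the graded version that we need, by the gluing method of [DK, HKK]. The classification of objects by curves is due to Haiden, Katzarkov and Kontsevich [HKK]. The passage from rigid to graded modules follows [KMVdB].

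Polygon dissections model higher cluster tilting objects in type A [BM], and periodic Fukaya categories of bordered surfaces were related to cluster categories in [Ch]. The exceptional behavior of a torus with vanishing winding numbers was found in the silting theory of gentle algebras [CJS].

### 1.4. Notation and conventions

Modules are finitely generated, and CM means maximal Cohen–Macaulay. We write $(\ell)$ for grading twists and $\operatorname{Hom}^i(X,Y)=\operatorname{Hom}(X,Y[i])$. All congruences are modulo $m$ unless stated otherwise.

## 2. Equivariant modules

The singular locus of $\operatorname{Spec}H$ is the union of the $u$-, $v$- and $t$-axes, so $\widehat H$ is a normal domain. Its volume form has degree $\omega$, and is therefore $\Gamma$-invariant. It follows that no nontrivial element of $\Gamma$ fixes a divisor pointwise, and that $R$ is Gorenstein.

Hence $N\mapsto N^\Gamma$ is an equivalence from equivariant reflexive $\widehat H$-modules to reflexive $R$-modules. The $R$-module $\widehat H$ corresponds to the sum of the $|\Gamma|$ character twists of the free module, so $\operatorname{Hom}_R(\widehat H,N^\Gamma)=N$. If $\widehat H\oplus N^\Gamma$ is modifying, then $N$ must therefore be CM.

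### 2.1. A depth criterion

**Lemma 2.1.** *Let $N,N'$ be equivariant CM $\widehat H$-modules.*

1. *If $\operatorname{Hom}(N,N')^\Gamma$ is CM, then $\operatorname{Ext}^i(N,N')^\Gamma=\operatorname{Ext}^i(N',N)^\Gamma=0$ for $0<i<m$.*
2. *The module $\widehat H\oplus N^\Gamma$ is modifying if and only if $\operatorname{Ext}^i(N,N)^\Gamma=0$ for $0<i<m$.*

*Proof.* Apply $\operatorname{Hom}(-,N')^\Gamma$ to an equivariant free resolution of $N$. We get a complex $C^\bullet$ of CM $R$-modules with $H^0=E:=\operatorname{Hom}(N,N')^\Gamma$. Its higher cohomology is supported in dimension at most one.

Suppose the first nonzero higher cohomology group is $H^i$, with $i<m$. Let $\mathfrak p$ be a minimal prime of its support, so that $\operatorname{ht}\mathfrak p\ge m+1$. The cokernel of $C^{i-1}\to C^i$ has depth zero at $\mathfrak p$. The depth lemma gives $\operatorname{depth}E_{\mathfrak p}=i+1<\operatorname{ht}\mathfrak p$, so $E$ is not CM. Since $\operatorname{Hom}(N',N)^\Gamma\cong E^*:=\operatorname{Hom}_R(E,R)$ is CM whenever $E$ is, this proves (1) and one direction of (2).

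For the converse, enlarge $N$ by the character twists of $\widehat H$, which does not change the Ext groups, and take $N'=N$. Now $0\to E\to C^0\to\cdots\to C^m$ is exact. So $E$ is CM on the punctured spectrum, and $\operatorname{depth}E\ge d-1\ge3$. Consequently $\operatorname{Ext}^i_R(E,R)$ vanishes for $i\geq2$ and has finite length for $i=1$.

By local duality, $\mathbf R\operatorname{Hom}_R(E,R)$ has local cohomology only in degree $d$. Therefore
$$\operatorname{Ext}^1_R(E,R)\cong H^2_{\mathfrak m}(E^*).$$
The right side vanishes because $E^*\cong E$. Thus $E$ is CM. ∎

### 2.2. Passing to graded modules

An $L$-graded $H$-module $X$ has an equivariant completion $\widehat X$. The next lemma is an equivariant form of a result of [KMVdB].

**Lemma 2.2.** *If $\operatorname{Ext}^1(N,N)^\Gamma=0$, then $N\cong\widehat X$ for an $L$-graded $H$-module $X$.*

*Proof.* Choose $\deg:L\to\mathbb Z$ positive on the variables, and let $\partial$ be the corresponding Euler derivation. The formula $a(n,n')=(an,an'+\partial(a)n)$ defines an equivariant self-extension of $N$. A splitting gives a $\Gamma$-equivariant operator $\nabla$ on $N$ with
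$$\nabla(an)=a\nabla(n)+\partial(a)n.$$

This operator preserves the filtration $N^i=\widehat H_{\ge i}N$. Its eigenvalues on $N^i/N^{i+1}$ are among those on $N/N^1$, increased by $i$. Hence each generalized eigenspace of $N/N^i$ stabilizes as $i$ grows, and
$$N=\prod_{\lambda\in\mathbb C}N_\lambda,\qquad \dim N_\lambda<\infty,\qquad H_iN_\lambda\subset N_{\lambda+i}.$$
Homogeneous lifts of a basis of $N/N^1$ generate $X=\bigoplus N_\lambda$ over $H$, and $\widehat X=N$.

The module $X$ is graded by $\mathbb C\times L/\mathbb Z\omega$, a group in which $L$ embeds. Decompose $X$ according to cosets of $L$. Each piece becomes $L$-graded after a translation in the factor $\mathbb C$. ∎

Completion preserves indecomposability, and two indecomposables have isomorphic completions exactly when they differ by a twist in $\mathbb Z\omega$. To see this, reduce the $\mathbb Z$-graded algebra $\bigoplus_k\operatorname{End}_H(X)_{k\omega}$ modulo the irrelevant ideal of $H^\Gamma$. The corresponding statements for projective modules over a finite-dimensional graded algebra are standard [GG].

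Let $\mathcal D$ be the stable category of $L$-graded CM $H$-modules. It is Krull–Schmidt. Put $B=\mathbb C[u,v,t]/(uvt)$.

**Lemma 2.3.** *The category $\mathcal D$ is equivalent to the stable category of $L_0$-graded CM $B$-modules, and $X(\omega)\cong X[m]$ for all $X\in\mathcal D$.*

*Proof.* This is the double cover construction of [Kn], applied $m$ times. Let $f$ have degree $\mathbf c$ in a polynomial ring $S$ graded by $L'$, and adjoin to $L'$ an element $\mathbf z$ with $2\mathbf z=\mathbf c$. A graded CM module over $S[z]/(f+z^2)$ is a sum of two graded free $S$-modules, one for each coset of $L'$. Multiplication by $z$ exchanges them and squares to $-f$.

Such a module is thus the same as an $L'$-graded matrix factorization of $-f$. This identification is exact and takes the twist $(\mathbf z)$ to the shift. Finally, the stable category of matrix factorizations is the stable category of CM modules over $S/(f)$ [Ei]. ∎

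In particular, for graded CM modules $X,Y$ and $i>0$,
$$\operatorname{Ext}^i(\widehat X,\widehat Y)^\Gamma=0\iff\operatorname{Hom}^{n}_{\mathcal D}(X,Y)=0\ \text{ for all }n\equiv i.\tag{2.1}$$

## 3. The Fukaya category

### 3.1. Graded surfaces

We recall the results of [HKK, §§2–5] that we use. They concern a compact oriented surface with a line field and a marked part of its boundary. For $\Sigma$, the entire boundary is marked. An arc system is **full** if it cuts the surface into polygons. A **corner** is a boundary path between consecutive ends of arcs.

**(F1)** A full system of graded arcs defines a minimal $A_\infty$-category whose objects are the arcs. A basis of morphisms consists of the identities and the boundary paths, followed in a fixed direction. Composition is concatenation up to sign, and higher products come from immersed polygons. Every nonzero product of basis elements is, up to sign, a basis element homotopic to their concatenation. The category $\mathcal F$ of twisted complexes does not depend on the system, and neither does the object attached to a graded arc.

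**(F2)** Up to Morita equivalence, $\mathcal F$ is the homotopy colimit of the categories of the polygons, glued along the arcs. The category of a triangle is $D^b(A_2)$, with its three sides forming an exact triangle.

**(F3)** Indecomposable objects are classified by homotopy classes of graded immersed essential arcs, and of graded primitive closed curves with an indecomposable local system. A closed curve can be graded only if its winding number is zero. Each such object is the image of the corresponding object on a disk or annulus $\Sigma'$. Here $\Sigma'$ is a finite union of polygons in the universal or annular cover, and is a deformation retract of that cover.

**(F4)** There is a homomorphism $K_0(\mathcal F(\Sigma))\to H_1(\Sigma,\partial\Sigma;\mathbb Z/2)$ taking each arc to its class.

### 3.2. The equivalence

Consider the CM $B$-modules $P=B/(u)$, $Q=B/(v)$ and $K=B/(uv)$. For $\ell\in L_0$ there are exact sequences
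$$\begin{aligned}0\to Q(\ell-\mathbf u)\xrightarrow{\,u\,}K(\ell)\to P(\ell)\to0,\\ 0\to P(\ell-\mathbf v)\xrightarrow{\,v\,}K(\ell)\to Q(\ell)\to0.\end{aligned}\tag{3.1}$$

Choose representatives for $G$ in $L_0$, and take the corresponding twists of $P,Q,K$. Since $(\mathbf c)\cong[2]$, the sequences (3.1) give $2r$ exact triangles among shifts of these $3r$ objects. Each object lies in one triangle of each kind.

Glue topological triangles in the same pattern. If we forget the twists, the two triangles list $P,Q,K$ in opposite cyclic orders, so they form a pair of pants. With the twists we obtain its cover $\Sigma$.

The morphisms in the exact triangles assign degrees to the corners, with sum $1$ in each triangle. Any such triple is realized by a line field on a triangle with graded sides, and the gradings specify how to glue. This defines our line field on $\Sigma$.

**Proposition 3.1.** *There is an equivalence $\mathcal F(\Sigma)\simeq\mathcal D$. A full turn around the boundary circle $p$ has degree $n_p$, and all winding numbers on $\Sigma$ are even.*

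*Proof.* By (F2) and Lemma 2.3, the exact triangles define a functor $\mathcal F(\Sigma)\to\mathcal D$. No coherence conditions arise, because the gluing diagram is indexed by a graph.

To check full faithfulness, we sum over all twists and work with ungraded $B$-modules. The matrix factorizations $(u,vt)$, $(v,ut)$ and $(uv,t)$ give the following complete list of $\mathbb Z/2$-graded stable Hom spaces.

- The endomorphism rings of $P,Q,K$ are even, equal to $\mathbb C[v,t]/(vt)$, $\mathbb C[u,t]/(ut)$ and $\mathbb C[u,v]/(uv)$.
- Between $P$ and $K$, the space in each direction is even and free of rank one over $\mathbb C[v]$. Between $Q$ and $K$ the same holds over $\mathbb C[u]$. The generators are the maps in (3.1).
- Between $P$ and $Q$, the space in each direction is odd and free of rank one over $\mathbb C[t]$. The generators are the classes of (3.1).

The two generators for a pair compose to $v$, $u$ and $\pm t$, respectively. For the last of these, compare the spliced sequence
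$$0\to P\xrightarrow{v}K\xrightarrow{u}K\to P\to0$$
with the resolution $B\xrightarrow{vt}B\xrightarrow{u}B\to P$. The identities and boundary paths therefore map to a basis, so the functor is fully faithful.

A graded $B$-module $N$ has a filtration $N\supset uN\supset uvN\supset0$, with quotients killed by $u$, $v$ and $t$. These quotients have finite graded free resolutions over the respective polynomial rings $P$, $Q$ and $B/(t)$. The last of these is a shift of a twist of $K$. This proves essential surjectivity.

A full turn around $p$ maps to $\pm x^e$, where $e\mathbf x=l\mathbf c$. It therefore has degree $2l=n_p$.

Finally, the winding number of a curve is a signed sum of the degrees of the corners that it cuts off. Modulo $2$, our degrees are pulled back from the pair of pants with corner degrees $(0,0,1)$ in both triangles. That line field has even winding along all three boundary curves, so it is orientable. ∎

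Summing the degrees of all corners gives $\sum_pn_p=2r$. In particular, $(\star)$ implies that $2r/m$ is an integer and is at least $3$.

### 3.3. Crossings

We need only a lower bound for morphisms between curves. It comes from the following statement, proved in Appendix A.

**Lemma 3.2.** *For $\Sigma'$ as in (F3), the functor $\mathcal F(\Sigma')\to\mathcal F(\Sigma)$ is faithful.*

Two immersed arcs **cross** if they have lifts to the universal cover whose ends lie on four distinct boundary lines, in alternating order. We allow the two arcs to coincide. A closed curve crosses an arc of a full system if it cannot be homotoped off that arc.

**Lemma 3.3.** *Let $X$ be an indecomposable object.*

1. *If $X$ is a closed curve, then $\operatorname{Hom}^1(X,X)\ne0$.*
2. *If $X$ crosses an arc $Y$, then $\operatorname{Hom}^n(Y,X)\neq0$ and $\operatorname{Hom}^{1-n}(X,Y)\ne0$ for some $n$.*

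*Proof.* By Lemma 3.2 we may compute in a disk or an annulus.

Two crossing arcs in a disk are the diagonals of a square. The sides of the square generate $D^b(A_3)$, with three consecutive sides as the simple modules of the linearly oriented quiver. Up to shift, the diagonals are the two indecomposable modules of length two. There is a nonzero homomorphism between these in one direction and a nonzero extension in the other.

Now let $X$ be closed. It is not peripheral, since peripheral curves have winding number $\pm n_p\ne0$. So the marked part of each boundary circle of the annulus $\Sigma'$ consists of intervals. Let $a$ be an arc joining the two circles; for (2), take it to be a lift of $Y$.

The arc $a$ and a suitable Dehn twist $a'$ of it generate the derived category of the Kronecker quiver. Up to shift, the lift of $X$ is
$$X'=\operatorname{Cone}\big(a\otimes V\xrightarrow{(1,h)}a'\otimes V\big),$$
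where $V\ne0$ and $h$ is invertible. Hence $\operatorname{Hom}^0(a,X')=V$ and $\operatorname{Hom}^1(X',a)=V^*$. Also $\operatorname{Hom}^1(X',X')\ne0$, since $X'$ is a nonzero module with $\chi(X',X')=0$. ∎

**Proposition 3.4.** *An object $T$ satisfies $\operatorname{Hom}^i(T,T)=0$ for all $i\not\equiv0$ if and only if its indecomposable summands, taken modulo $[m]$, form an admissible system.*

*Proof.* Any arc system extends to a full one. By (F1), an arc system therefore satisfies the vanishing condition exactly when it is admissible.

Conversely, suppose the vanishing holds. Since $n$ and $1-n$ are never both divisible by $m$, Lemma 3.3 shows that the summands of $T$ are arcs without crossings or self-crossings. Their geodesic representatives, for a hyperbolic metric with cusps, are embedded and pairwise disjoint or equal. Two summands on the same arc differ by a shift, which must lie in $m\mathbb Z$. ∎

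## 4. Admissible systems

### 4.1. Winding numbers and defects

Write $w(c)$ for the winding number of a closed curve. We use two standard facts; see [HJ, LP].

The first is the Poincaré–Hopf formula. Let $F$ be a subsurface bounded by closed curves, graded arcs and $k$ corners. With the closed curves oriented as its boundary,
$$\sum_{\text{corners }x}|x|-k+2\chi(F)=\sum_{\text{closed curves }c}w(c).\tag{4.1}$$

The second is the formula for a Dehn twist $\tau_a$:
$$w(\tau_ac)=w(c)+(c\cdot a)\,w(a).\tag{4.2}$$

Suppose that disjoint curves $a',a''$ each meet $c$ once. Then $\tau_{a'}\tau_{a''}^{-1}$ changes $w(c)$ by $\pm4$ if $a',a''$ bound a two-holed torus. Under $(\star)$, it changes $w(c)$ by an amount congruent to $\pm2$ if $a',a''$ and a boundary circle bound a pair of pants. We call these operations **pushing a handle** and **pushing a boundary circle**. Both can be iterated.

Let $\mathcal A$ be an admissible system meeting every boundary circle, and let $F$ be a region with $k$ corners. By (4.1),
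$$k\equiv2\chi(F).\tag{4.3}$$

Let $a$ be an oriented embedded arc in $F$, with its ends in corners, and choose a grading on it. For each end, let $o$ be the degree of the boundary path from the beginning of its corner to that end. The **defect**
$$\delta(a)=o(\text{terminal end})-o(\text{initial end})\in\mathbb Z/m$$
does not depend on the grading. The arc can be added to $\mathcal A$, with some grading, exactly when $\delta(a)=0$ and $a$ cuts off neither a monogon nor a bigon.

**Lemma 4.1.**

1. *An arc separating $F$ has defect zero if and only if either of the two pieces satisfies (4.3).*
2. *Sliding the terminal end forward across one side of $F$, without passing the initial end, increases the defect by $1$.*
3. *Suppose $F$ has one boundary component. A nonseparating simple closed curve $c\subset F$ gives, for either choice of sign, nonseparating arcs with defects*
$$1\pm w(c)+i,\qquad 0\le i\le k.$$
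*Every nonseparating arc arises in this way.*

*Proof.* For (1), the corner degrees of either piece sum to $\pm\delta(a)$ modulo $m$. Apply (4.1).

For (2), the old arc $a$, the side and the new arc $a'$ bound a triangle. Its corner degrees sum to $\delta(a')-\delta(a)$ modulo $m$, and to $1$ by (4.1).

For (3), drag a point of $c$ to a corner and cut the curve there. Orient the resulting arc so that its terminal end comes second along the corner. The arc and $c$ bound an annulus with one corner, so (4.1) gives defect $1\pm w(c)$. The sign depends on the side of $c$ toward which we drag, and both sides are accessible. We can then slide the terminal end $k$ times. Conversely, sliding backward brings any nonseparating arc to this form. ∎

### 4.2. Maximal systems

**Proposition 4.2.** *An admissible system which meets every boundary circle is maximal if and only if each region is a $d$-gon or a flat torus. Under $(\star)$, every maximal system meets every boundary circle.*

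*Proof.* Suppose $(\star)$ holds and the system misses $p$. Join $p$ to a corner of its region, or to another boundary circle if the system is empty. This arc can be graded admissibly, which proves the last assertion.

For the first assertion, we determine which regions $F$ admit no further arc.

If $F$ has at least two boundary components, take an arc joining two of them. We can slide its end indefinitely, so Lemma 4.1(2) produces an arc of defect zero. We may therefore assume that $F$ has one boundary component. Let $h$ be its genus and $k$ its number of corners.

*Genus zero.* Here $k\equiv2$ and $k\ge3$, so $k\geq m+2$. By Lemma 4.1(1), a diagonal of defect zero exists exactly when $k>m+2$.

*Genus at least two.* Choose two disjoint one-holed tori in $F$. By (4.2) and the Euclidean algorithm, they contain nonseparating curves $a_1,a_2$ of winding number zero. Let $c_0$ be a curve in the first torus meeting $a_1$ once, and let $a$ be a band sum of $a_1$ and $a_2$ along a band avoiding $c_0$. Then $w(a)=\pm2$ by (4.1), and $a$ meets $c_0$ once.

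The curves $\tau_a^nc_0$ thus realize all winding numbers of one parity. Since $k\ge1$, Lemma 4.1(3) gives an arc of defect zero.

*Genus one.* Here $k\equiv-2$. If $k\ge m-1$, Lemma 4.1(3) realizes every defect. Otherwise $k=m-2$. A separating arc then cuts off a polygon with at most $m-1$ sides, so it cannot be added. The nonseparating arcs associated to a curve $c$ realize every defect except $\pm w(c)$. Hence no arc can be added exactly when $F$ is a flat torus. ∎

Suppose such a system has $j$ flat tori. Two extra arcs cut each of them into an $(m+2)$-gon. The resulting dissection has $f$ faces and $e$ arcs, with $(m+2)f=2e$ and $f-e=\chi(\Sigma)=-r$. Therefore
$$f=\frac{2r}m,\qquad|\mathcal A|=r+f-2j,\qquad j\le\min(g,f).\tag{4.4}$$

### 4.3. Existence

**Proposition 4.3.** *Assume $(\star)$. Let $0\le j\le\min(g,f)$, with $j=0$ if $m=2$. There is a maximal admissible system with exactly $j$ flat tori.*

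*Proof.* Choose $j$ disjoint pairs of simple closed curves, with the curves in each pair meeting once. All winding numbers are even. By pushing a boundary circle, we can make the winding number of each curve divisible by $m$ while fixing the other curves.

Let $U_1,\dots,U_j$ be disjoint regular neighborhoods of the pairs. The two Dehn twists in $U_i$ generate a group which is transitive on its nonseparating simple closed curves. By (4.2), all these curves have winding number divisible by $m$. Every arc chosen below will avoid the $U_i$.

Start with a spanning tree of arcs on the boundary circles. By $(\star)$ it can be graded admissibly, one arc at a time. It has a single region, with one boundary component, genus $h=g$ and $2b-2\ge4$ corners.

While $h>j$, we can add a nonseparating arc of defect zero, for the following reasons.

- If $h\ge2$, choose a nonseparating curve $c$ avoiding the $U_i$. Pushing a handle, which we take to be $U_1$ when $j>0$, changes $w(c)$ by any multiple of $4$. Since Lemma 4.1(3) gives at least five consecutive defects, we can reach zero.
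- If $h=1$, then $j=0$. The region has $2r-2\ge m-1$ corners, so Lemma 4.1(3) applies directly.

After adding this arc, join the two new boundary components by an arc of defect zero, using Lemma 4.1(2). The two arcs lower $h$ by one and add four corners. Thus at genus $h$ there are $2r+2-4h$ corners, as was used above.

We arrive at a region of genus $j$ with $mf+2-4j$ corners. If $j=0$, cut it into $(m+2)$-gons using Lemma 4.1(1).

If $j>0$, cut off $U_1,\dots,U_{j-1}$ in turn. For each we use one arc, which together with $m-3$ consecutive sides bounds a one-holed torus. These arcs have defect zero by Lemma 4.1(1). Each cut changes the number of corners by $4-m$, and the last region has
$$m(f-j+1)-2\ \ge\ m-2$$
corners. So there are enough sides at every step. Finally, cut $f-j$ polygons with $m+2$ sides off the last region. The resulting system is maximal by Proposition 4.2. ∎

## 5. Modifying modules and resolutions

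*Proof of Theorem A.* A basic modifying module with summand $\widehat H$ has the form $\widehat H\oplus N^\Gamma$, where $N$ is CM without free summands. Since $m\geq2$, Lemmas 2.1 and 2.2 give $N=\widehat T$ for a graded CM module $T$.

For any graded CM module $T$, Lemma 2.1 and (2.1) show that $\widehat H\oplus\widehat T^\Gamma$ is modifying exactly when $\operatorname{Hom}^i(T,T)=0$ for $i\not\equiv0$. By Proposition 3.4, this means that the summands of $T$ form an admissible system.

Each graded arc gives an indecomposable $R$-module. Two of them give the same module exactly when they differ by a power of $(\omega)\cong[m]$. Together with (F3), this gives the bijection and the number of summands. ∎

To detect finite global dimension, we must also test against objects which need not be rigid.

**Lemma 5.1.** *Let $T$ be the sum of the arcs of an admissible system whose regions are $d$-gons. If*
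$$\operatorname{Hom}^i(T,X)=\operatorname{Hom}^i(X,T)=0\quad\text{for all }i\not\equiv0,$$
*then $X$ is a sum of summands of the objects $T[km]$.*

*Proof.* We may assume that $X$ is indecomposable. By Lemma 3.3 it crosses no arc of the system. It is therefore a side or a diagonal of one of the polygons.

A diagonal cuts off a polygon with $k$ sides, where $3\le k\le m+1$. The corners of this polygon are nonzero morphisms among $X$ and the summands of $T$, and none is an endomorphism of $X$. Their degrees are thus divisible by $m$. But they sum to $k-2$, a contradiction.

So $X$ is a shift of a side, and the hypothesis forces the shift to lie in $m\mathbb Z$. ∎

*Proof of Theorem B.* Let $T$ be a graded CM module representing $\mathcal A$. Put
$$V=T\oplus\bigoplus_{\ell}H(\ell),\qquad \Phi(X)=\bigoplus_{k\in\mathbb Z}\operatorname{Hom}_H(V,X)_{k\omega},\qquad\Lambda_0=\Phi(V),$$
where $\ell$ runs over representatives of $L/\mathbb Z\omega$. The completion of the $\mathbb Z$-graded algebra $\Lambda_0$ is $\Lambda=\operatorname{End}_RM(\mathcal A)$. The functor $\Phi$ identifies $\mathcal V=\operatorname{add}\{V(k\omega)\}_{k\in\mathbb Z}$ with the graded projective $\Lambda_0$-modules.

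Suppose all regions are $d$-gons. The module $S=\Lambda/\operatorname{rad}\Lambda$ is a graded $\Lambda_0$-module, because the radical of a finite-dimensional $\mathbb Z$-graded algebra is homogeneous. Its $d$th syzygy in a graded projective resolution is $\Phi(X)$, where $X$ is the kernel of a morphism in $\mathcal V$.

This syzygy is CM, since $\Lambda_0$ is. Hence both $X$ and $\operatorname{Hom}(\widehat T,\widehat X)^\Gamma$ are CM. Lemma 2.1(1), together with (2.1) and Lemma 5.1, gives $X\in\mathcal V$. So $S$ has projective dimension at most $d$, and $\Lambda$ is an NCCR.

Conversely, suppose $\Lambda$ has finite global dimension. For each graded CM module $X$, the minimal graded projective resolution of $\Phi(X)$ is finite. Since $\mathcal V$ contains all graded free modules, it comes from a finite resolution of $X$ by objects of $\mathcal V$. The arcs of $\mathcal A$ therefore generate $K_0(\mathcal D)$. By (F4), they span $H_1(\Sigma,\partial\Sigma;\mathbb Z/2)$.

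It follows that every closed curve disjoint from $\mathcal A$ is zero in $H_1(\Sigma;\mathbb Z/2)$. So $\mathcal A$ meets every boundary circle and has no region of positive genus. A module giving an NCCR is maximal modifying [IW2, §4], so $\mathcal A$ is maximal. By Proposition 4.2, all its regions are $d$-gons.

An admissible system meeting $p$ forces $m\mid n_p$, so $(\star)$ is necessary for existence. It is sufficient by Proposition 4.3 with $j=0$. ∎

*Proof of Theorem C.* Any module containing $M(\mathcal A)$ as a summand also contains $\widehat H$. By Theorem A, $M(\mathcal A)$ is therefore maximal among all modifying $R$-modules exactly when $\mathcal A$ is a maximal admissible system. The theorem now follows from Proposition 4.2, formula (4.4) and Proposition 4.3. ∎

## Appendix A. Proof of Lemma 3.2

Let $\pi:\widetilde\Sigma\to\Sigma$ be the cover containing $\Sigma'$. View the arcs of the full system as midpoints of edges of the dual graph. A boundary path is then a reduced path in this graph, and an identity is a constant path.

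Fix arcs $a,a'$ of $\Sigma'$. Call a basis element of $\operatorname{Hom}^*(\pi a,\pi a')$ **liftable** if its lift starting at $a$ ends at $a'$. The dual graph of $\widetilde\Sigma$ is obtained from that of $\Sigma'$ by attaching trees. A reduced path with both ends in $\Sigma'$ therefore stays in $\Sigma'$. So $\pi$ maps the basis of $\operatorname{Hom}^*(a,a')$ bijectively onto the liftable elements.

Now let $X,Y$ be twisted complexes on $\Sigma'$. Split the morphism complex from $\pi X$ to $\pi Y$ into the spans of the liftable and the non-liftable basis elements. Its differential is a sum of $A_\infty$-products, in which all inputs but one come from the differentials of $X$ and $Y$ and so are liftable.

By (F1), a nonzero output is homotopic to the concatenation of the inputs. It is thus liftable exactly when the remaining input is. Hence the splitting is one of complexes, and the liftable summand is the morphism complex from $X$ to $Y$. The induced map on cohomology is therefore split injective. ∎

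## References

- [AAEKO] M. Abouzaid, D. Auroux, A. Efimov, L. Katzarkov and D. Orlov, *Homological mirror symmetry for punctured spheres*, J. Amer. Math. Soc. 26 (2013).
- [BIKR] I. Burban, O. Iyama, B. Keller and I. Reiten, *Cluster tilting for one-dimensional hypersurface singularities*, Adv. Math. 217 (2008).
- [BM] K. Baur and B. R. Marsh, *A geometric description of $m$-cluster categories*, Trans. Amer. Math. Soc. 360 (2008).
- [Bo] R. Bocklandt, *Noncommutative mirror symmetry for punctured surfaces*, Trans. Amer. Math. Soc. 368 (2016).
- [Ch] M. Christ, *Cluster theory of topological Fukaya categories*, preprint (2022).
- [CJS] W. Chang, H. Jin and S. Schroll, *Recollements of partially wrapped Fukaya categories and graded gentle algebras*, preprint (2022).
- [DK] T. Dyckerhoff and M. Kapranov, *Triangulated surfaces in triangulated categories*, J. Eur. Math. Soc. 20 (2018).
- [Ei] D. Eisenbud, *Homological algebra on a complete intersection, with an application to group representations*, Trans. Amer. Math. Soc. 260 (1980).
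- [En] I. Enomoto, *Non-commutative crepant resolutions and stability conditions via reduction modulo regular sequences*, arXiv:2611.41485.
- [GG] R. Gordon and E. Green, *Graded Artin algebras*, J. Algebra 76 (1982).
- [Han] N. Hanihara, *Non-commutative resolutions for Segre products and Cohen–Macaulay rings of hereditary representation type*, preprint (2023).
- [HJ] S. Humphries and D. Johnson, *A generalization of winding number functions on surfaces*, Proc. London Math. Soc. 58 (1989).
- [HKK] F. Haiden, L. Katzarkov and M. Kontsevich, *Flat surfaces and stability structures*, Publ. Math. IHÉS 126 (2017).
- [HN] N. Hanihara and Y. Nakajima, *Non-commutative crepant resolutions via higher rank vector bundles*, arXiv:2611.35649.
- [IW1] O. Iyama and M. Wemyss, *On the noncommutative Bondal–Orlov conjecture*, J. Reine Angew. Math. 683 (2013).
- [IW2] O. Iyama and M. Wemyss, *Maximal modifications and Auslander–Reiten duality for non-isolated singularities*, Invent. Math. 197 (2014).
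- [IY] O. Iyama and Y. Yoshino, *Mutation in triangulated categories and rigid Cohen–Macaulay modules*, Invent. Math. 172 (2008).
- [KMVdB] B. Keller, D. Murfet and M. Van den Bergh, *On two examples by Iyama and Yoshino*, Compos. Math. 147 (2011).
- [Kn] H. Knörrer, *Cohen–Macaulay modules on hypersurface singularities I*, Invent. Math. 88 (1987).
- [LP] Y. Lekili and A. Polishchuk, *Derived equivalences of gentle algebras via Fukaya categories*, Math. Ann. 376 (2020).
- [NVdB] A. Nordskova and M. Van den Bergh, *NCCRs of cones over del Pezzo surfaces*, arXiv:2604.11319.
- [VdB] M. Van den Bergh, *Non-commutative crepant resolutions*, in *The legacy of Niels Henrik Abel*, Springer, 2004.
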